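# Doubling the Accuracy of Partially Bosonized Flows by Removing the Fierz Ambiguity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flow equations for partially bosonized theories are commonly truncated to vertices with at most $n$ legs. We determine how the accuracy of this truncation depends on the bosonization. A conventional bosonization is exact through order $\lfloor n/2\rfloor$ in the four fermion coupling and is in general Fierz dependent at the next order. Exactly one bosonization does better. It is Fierz invariant, with propagating and self-interacting bosons, and is exact through order $n$. With four legs its one-loop flow equation already exceeds the perturbative order of the multiloop and parquet schemes.

## 1 Introduction

Condensates in fermionic theories are conveniently described by bosons that stand for fermion bilinears. A local four fermion interaction can be split into bilinears in many ways, however, and approximations remember the choice. The standard example is the Nambu–Jona-Lasinio (NJL) model [1] with one Dirac fermion,

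$$
S=\int d^4x\Big\{\bar\psi i\gamma^\mu\partial_\mu\psi+\tfrac12\lambda_\sigma\big[(\bar\psi\psi)^2-(\bar\psi\gamma^5\psi)^2\big]+\tfrac12\lambda_V(\bar\psi\gamma^\mu\psi)^2+\tfrac12\lambda_A(\bar\psi\gamma^\mu\gamma^5\psi)^2\Big\}.\tag{1}
$$

If we put

$$
\lambda_\sigma=\bar\lambda_\sigma-2\gamma\bar\lambda_V,\qquad \lambda_V=(1-\gamma)\bar\lambda_V,\qquad \lambda_A=\gamma\bar\lambda_V,\tag{2}
$$

a Fierz identity removes $\gamma$ from the action. Mean field theory (MFT) with momentum cutoff $\Lambda$ nevertheless gives the critical coupling $\bar\lambda_\sigma=4\pi^2/\Lambda^2+2\gamma\bar\lambda_V$.

Jäckel [2] and Jaeckel and Wetterich [3] removed this ambiguity from the flow of the effective average action [4] by rebosonization [5]. Their result holds for pointlike couplings and reproduces one-loop perturbation theory. Bosonic kinetic terms were left as an open problem in [2].

Fierz-complete fermionic flows avoid the ambiguity [6], as do effective actions for composite operators [7,8]. Closest to the present work is the single-boson exchange (SBE) decomposition [9]. It counts the bare vertex once in each of the three channels and subtracts it twice. Auxiliary fields with an antisymmetrized kernel and a residual interaction go back to [10]. The SBE decomposition has been related to bosonic theories in [11–13], and extended to higher vertices in [13].

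The SBE flows [11,14] evolve boson propagators, Yukawa couplings and a four fermion remainder. They are Fierz invariant. Their four fermion vertex is exact through second order in the one-loop version. The multiloop version sums the parquet diagrams [14,15] and reaches third order, but it misses the fourth-order envelope diagram.

We shall find that the SBE choice of bosons, used in the ordinary flow equation with all vertices up to $n$ legs, reaches order $n$, and that no other choice does. The choice itself is not new. The results of this paper are the accuracy of its truncated flows, its uniqueness, and the Fierz dependence of conventional flows at every $n$.

We work on a finite lattice with more than $n$ sites and collect all components of $\psi$ and $\bar\psi$ in Grassmann variables $\psi^i$. The action is

$$
S=\tfrac12\psi Q\psi-\epsilon I(\psi),\qquad I=\tfrac1{4!}v_{ijkl}\psi^i\psi^j\psi^k\psi^l .\tag{3}
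$$

Here $v\neq0$ is totally antisymmetric, on-site and the same on all sites, and $\epsilon$ counts powers of the coupling. Let $X^{ij}=\psi^i\psi^j$, $i<j$, be the on-site bilinears. Vectors indexed by such pairs are also read as antisymmetric matrices, so that $\phi\cdot X=\frac12\psi\phi\psi$.

A bosonization is specified by a symmetric on-site matrix $B$ acting on pairs, again the same on all sites:

$$
S_B=\tfrac12\psi Q\psi+\tfrac1{2\epsilon}\phi B^{-1}\phi+U_{\rm cl},\qquad U_{\rm cl}=-\phi\cdot X-\epsilon\big(I-\tfrac12XBX\big).\tag{4}
$$

Integrating out $\phi$ returns (3). We define this integral by Wick's rule. Only the propagator $\epsilon B$ then appears, so $B$ may be indefinite or singular. Three cases are of interest.

- $B=0$ is the fermionic formulation.
- A *conventional* bosonization cancels the four fermion term. Its Fierz family is $B=D+\gamma N$, where $\frac12XDX=I$ and $XNX=0$, with $N\neq0$.
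- The *antisymmetric* bosonization is $B=H$, with $H_{(ij)(kl)}=v_{ijkl}$. Here $\frac12XHX=3I$.

Regulators $R_F$ and $R_B$ give the propagators

$$
G_k=(Q+R_F)^{-1},\qquad W_k=\epsilon B(1+\epsilon R_BB)^{-1}\equiv\epsilon B+\epsilon^2Y_k .
$$

The regulators do not depend on $\epsilon$ or $\gamma$ and vanish at $k=0$. We take $G_k$ and $R_B$ continuous and piecewise smooth on $[0,\Lambda]$, with $G_\Lambda=0$. Write the interaction part of the effective average action as $U_k=U_{\rm cl}+u_k$, and let $C=\mathrm{diag}(G,W)$. The exact flow equation [4] reads

$$
\partial_ku=\beta[U]\equiv\tfrac12\,\mathrm{STr}\big[\dot C\,U''(1+CU'')^{-1}\big],\qquad u_\Lambda=0,\tag{5}
$$

where the dot is $\partial_k$ and $U''$ is the Hessian in $(\psi,\phi)$.

Let $P_n$ keep the terms of degree at most $n$ in $(\psi,\phi)$, with their full momentum dependence. For $n\ge2$ the *$n$-leg truncation* is

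$$
\partial_ku^{[n]}=P_n\,\beta[U_{\rm cl}+u^{[n]}],\qquad u^{[n]}_\Lambda=0 .\tag{6}
$$

Different bosonizations are compared through the fermionic 1PI action with a source $K$ for the bilinears. It is obtained by eliminating the bosons:

$$
\Gamma^{\rm F}[\psi,K]=\tfrac12\psi Q\psi+\Big\{\tfrac\epsilon2\rho B\rho+U[\psi,K+\epsilon B\rho]\Big\}_{\rho=-\partial_\phi U}.\tag{7}
$$

A truncation is *exact through order $w$* if $\Gamma^{\rm F}[\psi,\epsilon\kappa]$ at $k=0$ is correct up to $\mathcal O(\epsilon^{w+1})$. In particular, all purely fermionic vertices are then correct through $\epsilon^w$, at all momenta.

## 2 Fierz dependence from truncated flows

We first ask at which order a vertex with many legs is generated. Define

$$
E=(H-B)X,\qquad f(M)=-\tfrac12\mathrm{tr}\ln(1-GM)=\sum_{w\ge1}\frac1{2w}\mathrm{tr}(GM)^w .
$$

The function $f(\phi)$ is the fermion loop of MFT.

**Lemma 1.** *There is a function $\hat u_k$, analytic near the origin, such that*

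$$
u_k[\psi,\phi]=\hat u_k(\epsilon,\ \epsilon\psi,\ \phi+\epsilon E),\qquad \hat u_k(0,0,M)=f(M).\tag{8}
$$

*Proof.* We use the background field representation of the Legendre transform. Shift $\psi\to\psi+\chi$ and $\phi\to\phi+\varphi$. Let $X_r$ and $I_r$ be the parts of $X$ and $I$ of degree $r$ in $\chi$. Terms linear in the fluctuations can be absorbed into the sources. Thus $e^{-u}$ is the Gaussian average, with covariances $G$ and $W$, of the exponential of

$$
\phi\cdot X_2+\varphi\cdot(X_1+X_2)+\epsilon(I_2+I_3+I_4)-\epsilon X_0BX_2-\tfrac\epsilon2(X_1+X_2)B(X_1+X_2)+\eta\chi+j\cdot\varphi .
$$

The sources are fixed by $\langle\chi\rangle=\langle\varphi\rangle=0$.

The $\varphi$ integral replaces the terms containing $\varphi$ by $\frac12(X_1+X_2+j)W(X_1+X_2+j)$. The term $jWX_1$ is linear in $\chi$, and we absorb it into $\eta$. Antisymmetry of $v$ gives

$$
I_2=\tfrac14v_{ijkl}\psi^i\psi^j\chi^k\chi^l=X_0HX_2 .
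$$

With $M=\phi+\epsilon E$ the exponent becomes

$$
\Xi=M\cdot X_2+\epsilon I_3+\epsilon I_4+\tfrac12(\epsilon X_1+\epsilon X_2)Y(\epsilon X_1+\epsilon X_2)+jWX_2+\tfrac12jWj+\eta\chi .
$$

Both $I_3$ and $X_1$ are linear in $\psi$. The background therefore enters only through $M$ and $\epsilon\psi$.

The source conditions are met if $\langle\partial_\chi\Xi\rangle=0$ and $j+\langle X_2\rangle=0$. Indeed, the first gives $\langle\chi\rangle=0$ by partial integration, and the second then gives $\langle\varphi\rangle=0$. Regard $\epsilon$, $\epsilon\psi$ and $M$ as independent variables. Where all three vanish we have $\Xi=\eta\chi$, and the Jacobian of the two conditions with respect to $(\eta,j)$ is the unit matrix up to signs. By the implicit function theorem the sources, and hence $u$, are analytic in these variables. If the first two variables vanish, then $\eta=0$ and the average is a Pfaffian, which gives $f(M)$. ∎

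The term $f(\phi+\epsilon E)$ contains all the one-loop diagrams of [2]. At second order its $\phi\phi$, $\phi E$ and $EE$ terms are the mass shift, the vertex correction and the boxes.

From now on we put $\phi=\epsilon s$ and expand in $\epsilon$ at fixed $(\psi,s)$, writing $u=\sum_w\epsilon^wu_w$. A monomial $\psi^{2p}s^q$ or $\psi^{2p}\kappa^q$ is said to have *rank* $p+q$. Lemma 1 has three consequences:

- $u_w$ has rank at most $w$, and hence at most $2w$ legs.
- The part of $u_w$ of rank $w$ is $\frac1{2w}\mathrm{tr}[G(s+E)]^w$.
- For $B=H$, $u_w$ has at most $w$ legs.

A discarded vertex feeds back into the retained ones, and a boson line for $s$ carries a factor $1/\epsilon$. We must therefore check that the feedback does not lower the order of the error.

**Lemma 2.** *Suppose $(1-P_n)u=\mathcal O(\epsilon^m)$ for all $k$, with $m\geq2$. Then the errors of $u^{[n]}$ and of the resulting $\Gamma^{\rm F}$ are $\mathcal O(\epsilon^m)$. The rank $m$ part of the coefficient of $\epsilon^m$ in $\Gamma^{\rm F}-\Gamma^{{\rm F}[n]}$ is*

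$$
\Delta=\frac1{2m}\Big\{(1-P_n)\,\mathrm{tr}[G(s+E)]^m\Big\}_{s=\kappa+BX}.\tag{9}
$$

*Proof.* In the variables $(\psi,\phi)$, Eq. (6) is a finite system of ordinary differential equations, analytic in $\epsilon$. At $\epsilon=0$ its solution is $P_nf(\phi)$, which exists for all $k$ and does not depend on $\psi$. For small $\epsilon$ the solution therefore exists on $[0,\Lambda]$ and is analytic.

Now pass to the variables $(\psi,s)$. The boson propagator becomes $B/\epsilon+Y$. Its singular part does not depend on $k$, so $\dot C=\mathcal O(1)$. Both the exact and the truncated solution satisfy

$$
U_{\psi\psi}=\mathcal O(\epsilon),\qquad U_{s\psi}=-\epsilon\,\partial_\psi X+\mathcal O(\epsilon^2),\qquad U_{ss}=\mathcal O(\epsilon^2).
$$

Hence $CU''$ is regular at $\epsilon=0$. Only its $s\psi$ block survives there, and this block is linear in $\psi$. It follows that $(1+CU'')^{-1}$ is regular, and likewise $(1+U''C)^{-1}$.

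For $\delta=u-u^{[n]}$ the resolvent identity gives

$$
\beta[U]-\beta[U^{[n]}]=\tfrac12\mathrm{STr}\Big[\dot C\,(1+U''C)^{-1}\,\delta''\,(1+CU^{[n]\prime\prime})^{-1}\Big].\tag{10}
$$

No negative power of $\epsilon$ occurs. At $\epsilon=0$ the right side is a linear operator $\mathcal L$ acting on $\delta$, with terms of the form

$$
\dot G\,\delta_{\psi\psi},\qquad \dot G\,\psi\,\delta_{s\psi},\qquad \dot G\,\psi\psi\,\delta_{ss},\qquad \dot Y\delta_{ss}.
$$

Each of them lowers the rank.

We know that $\delta=\mathcal O(\epsilon)$. If $\delta=\mathcal O(\epsilon^w)$, subtracting (6) from (5) gives

$$
\partial_k\delta_w=(1-P_n)\partial_ku_w+P_n\mathcal L\,\delta_w,\qquad \delta_w|_{k=\Lambda}=0 .
$$

We solve this from the highest rank downwards. For $w<m$ the first term is absent and $\delta_w=0$, so that $\delta=\mathcal O(\epsilon^m)$ by induction. For $w=m$ all ranks above $m$ vanish, and the rank $m$ part equals that of $(1-P_n)u_m$.

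Finally, (7) is stationary in $\rho$, and $\rho=X+\langle X_2\rangle_G+\mathcal O(\epsilon)$, where $\langle\cdot\rangle_G$ is the free average. The leading error of $\Gamma^{\rm F}$ is therefore $\epsilon^m\delta_m$, evaluated at $s=\kappa+BX+B\langle X_2\rangle_G$. The last term only contributes to lower ranks, which proves (9). ∎

We can now locate the ambiguity. Below, "generic" means outside the zero set of a nonzero polynomial in $Q^{-1}$.

**Theorem 1.** *Let $m=\lfloor n/2\rfloor+1$. For every $B$ the $n$-leg truncation is exact through order $m-1$.*

*(a) If $B\ne H$, it is not exact through order $m$ for generic $Q$.*

*(b) In a conventional family $B=D+\gamma N$, the $2m$-fermion vertex depends on $\gamma$ at order $m$ for generic $Q$. There are choices of $Q$ and of the cutoff for which the four fermion vertex does so as well.*

*Proof.* The first statement follows from the two lemmas. A term of (9) with $q$ factors $s$ has $2m-q$ legs. Hence

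$$
\Delta=\frac1{2m}\mathrm{tr}(GE)^m+\begin{cases}0,& n\text{ odd},\\[2pt] \frac12\mathrm{tr}\big[(GE)^{m-1}G(\kappa+BX)\big],& n\text{ even}.\end{cases}\tag{11}
$$

These traces are polynomials in $G$, so it suffices to find one $G$, possibly singular, for which they do not vanish.

If $B\neq H$, the on-site matrix $E$ has an entry $E_{ab}=e(\psi_x)\ne0$ with $a\neq b$. Choose distinct sites $x_1,\dots,x_m$, with $x_{m+1}=x_1$. Let the only nonzero entries of $G$ be

$$
G_{(x_r,b),(x_{r+1},a)}=-G_{(x_{r+1},a),(x_r,b)}=1 .\tag{12}
$$

The only closed paths of length $m$ run once around the cycle, in either direction. Therefore

$$
\mathrm{tr}(GE)^m=2m\prod_re(\psi_{x_r})\neq0 .
$$

Replacing one factor $E$ by the independent source $\kappa$ also gives a nonzero result. This proves (a).

For (b), put $\kappa=0$ and $E=(H-D)X-\gamma NX$. The coefficient of $\gamma^m$ in (11) is

$$
\frac{(-1)^m}{2m}\,\mathrm{tr}\big[G(NX)\big]^m
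$$

for odd $n$, and $1-m$ times this for even $n$. It is nonzero by the same construction, with $e$ now an entry of $NX$. The exact vertex does not depend on $\gamma$, so the truncated one does.

It remains to carry this defect down to four legs. Take $R_B=0$ and $K=0$. The $\psi\psi$ block of the inverse Hessian is the inverse of its Schur complement, and that complement is the Hessian obtained by eliminating the bosons. Together with the stationarity of (7), this gives

$$
\partial_k\Gamma^{{\rm F}[n]}=\beta^{\rm F}\big[\Gamma^{{\rm F}[n]}\big]-\Big\{(1-P_n)\beta[U^{[n]}]\Big\}_{\phi=\epsilon B\rho},\tag{13}
$$

where $\beta^{\rm F}$ is the right side of the exact fermionic flow equation. By (10) the last term is $\mathcal O(\epsilon^m)$. If $G_k$ has no on-site entries, then $s=BX$ at leading order, and the leading part of that term has more than $n$ fermion legs. The parts $\Delta^{(r)}$ of the order $m$ error with $r$ fermion legs then obey

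$$
\partial_k\Delta^{(r)}=\tfrac12\mathrm{STr}\big[\dot G\,\partial_\psi^2\Delta^{(r+2)}\big],\qquad r\le n .
$$

Let $G_k$ first grow linearly to (12), and then continue by adding $tG'$. Pick a monomial $\psi^c\psi^d$ occurring in $e$, and let $G'$ link $(x_r,d)$ to $(x_{r+1},c)$ for $r=1,\dots,m-2$. Since $2m-2\le n$, we may iterate the last equation down to four legs. At $t=0$, the coefficient of $\gamma^m$ in $\partial_t^{m-2}\Delta^{(4)}$ is a nonzero multiple of

$$
\prod_{r=1}^{m-2}\partial_{(x_r,d)}\partial_{(x_{r+1},c)}\ \prod_{r=1}^me(\psi_{x_r})\neq0 .
$$

So $\Delta^{(4)}$ depends on $\gamma$ for some $t$. A small change of the path makes its endpoint invertible without changing this conclusion. ∎

For $n=3$, Eq. (11) is the box contribution identified in [2], whose zero momentum value is absorbed by rebosonization. The theorem shows that the defect has a nonlocal part, and that it recurs however many legs are kept.

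## 3 Invariant flow with propagating bosons

The defect (11) is proportional to $E$, which suggests the choice $B=H$:

$$
S_H=\tfrac12\psi Q\psi+\tfrac1{2\epsilon}\phi H^{-1}\phi-\phi\cdot X+2\epsilon I .\tag{14}
$$

The bosons carry three times the interaction, and an explicit vertex takes two copies back.

**Theorem 2.** *For every $n\geq2$ and all regulators as above, the $n$-leg truncation of the flow starting from (14) has the following properties.*

*(a) It is independent of the Fierz parameters, at all scales and for all couplings for which the solution exists.*

*(b) It is exact through order $n$.*

*(c) For generic $Q$, no $B$ is exact through order $n+1$, and $H$ is the only $B$ that is exact through order $n$.*

*Proof.* The tensor $v$ is the fourth derivative of the Grassmann polynomial $I$, so a Fierz transformation leaves it unchanged. Equation (6) contains only $v$, $Q$ and the regulators. This is (a).

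For $B=H$, Lemma 1 gives $u=\hat u(\epsilon,\epsilon\psi,\epsilon s)$. Every leg costs one power of $\epsilon$, so $(1-P_n)u=\mathcal O(\epsilon^{n+1})$. Lemma 2 with $m=n+1$ gives (b).

With $m=n+1$ every term in (9) is discarded. At $\kappa=0$ the error is $\frac1{2m}\mathrm{tr}[G(HX)]^m$, which is nonzero by the construction (12). Any other $B$ already fails at order $\lfloor n/2\rfloor+1\leq n$ by Theorem 1. This is (c). ∎

Invariance alone could be had by fixing $\gamma$ through any convention. Part (c) singles out $H$ without a convention: maximal accuracy forces this invariant choice.

**The NJL model.** In a chiral basis write $\psi=(L,R)^T$ and $\bar\psi=(\bar R,\bar L)$. The currents are $J_L=\bar L\sigma_\mu L$ and $J_R=\bar R\bar\sigma_\mu R$, where $\sigma_\mu=(i\vec\tau,1)$ and $\bar\sigma_\mu=\sigma_\mu^\dagger$. Completeness of the Pauli matrices $\vec\tau$ gives

$$
J_L\cdot J_R=-2(\bar RL)(\bar LR),\qquad J_L^2=8(\bar L_2\bar L_1)(L_1L_2),
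$$

and similarly for $J_R^2$. The interaction in (1) is therefore

$$
2g(\bar RL)(\bar LR)+\tfrac12g'(J_L^2+J_R^2),
$$

with

$$
g=\lambda_\sigma-\lambda_V+\lambda_A=\bar\lambda_\sigma-\bar\lambda_V,\qquad g'=\lambda_V+\lambda_A=\bar\lambda_V .
$$

To obtain $H$ we write each monomial in all three pairings. As a quadratic form in the bilinears, per site,

$$
\begin{aligned}-\tfrac\epsilon2XHX={}&2g(\bar RL)(\bar LR)-g\,J_L\cdot J_R+g'(J_L^2+J_R^2)\\&+2g(\bar L_b\bar R_a)(L_aR_b)+4g'\big[(\bar L_2\bar L_1)(L_1L_2)+(\bar R_2\bar R_1)(R_1R_2)\big].\end{aligned}\tag{15}
$$

The first line gives the scalar, vector and axial bosons of [2], with $(\lambda_\sigma,\lambda_V,\lambda_A)$ replaced by $(g,\ g'-g/2,\ g'+g/2)$. The second line adds diquarks. The parameter $\gamma$ has disappeared.

**Kinetic terms.** They are already present for $n=2$. Write $X^a=\frac12\psi T^a\psi$, with $a$ labelling pairs, and let the quadratic part of $u^{[2]}$ be $\frac12\psi\Sigma\psi-\frac12\phi\Pi\phi$. The dressed propagators are $\mathcal G=(1+G\Sigma)^{-1}G$ and $\mathcal W=(1-W\Pi)^{-1}W$. Expanding (6) gives

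$$
\dot\Pi^{ab}=-\tfrac12\tilde\partial_k\,\mathrm{tr}(\mathcal GT^a\mathcal GT^b),\qquad \dot\Sigma=-\tilde\partial_k\big[(\mathcal W-\epsilon H)_{ab}\,T^a\mathcal GT^b\big],\tag{16}
$$

where $\tilde\partial_k$ acts only on the regulators. The momentum dependence of $\Pi$ supplies the kinetic terms. This system reproduces the one-loop four fermion vertex and the two-loop self-energy at all momenta.

**Three and four legs.** For $n=3$ the Yukawa and cubic boson vertices also flow. Functions of two momenta then give third order. For $n=4$ we add the vertices $\phi^4$, $\psi^2\phi^2$ and $\psi^4$ and obtain fourth order, including the envelope.

The envelope is built in three steps. A fermion loop through four sites is a $\phi^4$ vertex. Adding one diagonal gives a $\psi^2\phi^2$ vertex, and adding the other gives the envelope. A fermionic flow would have to store the first two objects as vertices with eight and six legs.

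| Scheme | Fierz invariant | Four fermion vertex exact through order |
|---|---|---|
| Rebosonized pointlike flow [2,3] | yes | 2, at zero momentum |
| One-loop SBE flow [11] | yes | 2 |
| Multiloop flows, parquet approximation [14,15] | yes | 3 |
| Conventional bosonization, $n$ legs | no | $\lfloor n/2\rfloor$ |
| Flow from (14), four legs | yes | 4 |
| Flow from (14), $n$ legs | yes | $n$ |

The renormalization group improvement of [2] is retained. Take $R_B=0$ in the symmetric phase, where the stationary $\phi$ starts at order $\psi^2$. The last term of (13) then has more than $n$ fermion legs, at any coupling. All fermionic vertices with at most $n$ legs obey their exact flow equations, and the higher ones are supplied by boson exchange.

**Broken symmetry.** The exact action depends on $Q$ and $\phi$ in the fermion sector only through $Q-\phi$. To expand around a background $\bar\phi$ we thus replace $Q$ by $Q-\bar\phi$, provided the regulated matrix remains invertible. By Lemma 2, the effective potential

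$$
\tfrac1{2\epsilon}\bar\phi H^{-1}\bar\phi-\tfrac12\ln\det(Q-\bar\phi)+u^{[n]}_{k=0}[0,0]\Big|_{Q\to Q-\bar\phi}\tag{17}
$$

is then exact through $\epsilon^n$ at each fixed $\bar\phi$, and it is Fierz invariant. For symmetric regulators it inherits the linear symmetries of $S$, so a minimum that breaks a continuous symmetry has the Goldstone flat directions.

The first two terms of (17) are MFT with the couplings (15). With the cutoff of [2] they give $g=4\pi^2/\Lambda^2$ at the transition, that is, $\bar\lambda_\sigma^{\rm crit}=4\pi^2/\Lambda^2+\bar\lambda_V$. This is the Hartree–Fock value, whose invariance is known from the Schwinger–Dyson approach [3]. Here it is the first step of a sequence of approximations that are all invariant.

## 4 Conclusions

Conventional partial bosonization is Fierz dependent in every truncation by the number of legs, and the dependence first appears at order $\lfloor n/2\rfloor+1$. The antisymmetric bosonization removes it completely, with kinetic terms, boson self-interactions and a bosonic regulator included. The same choice raises the order of exactness from $\lfloor n/2\rfloor$ to $n$. This order is optimal, and no other choice attains it.

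At four legs the vertices depend on three momenta, as in the parquet approximation, though they have more internal components. A one-loop flow equation then reaches fourth order without any diagram being added by hand.

These results have limits. The invariance holds at any coupling, but the accuracy statements concern powers of the coupling and give no error bound near a critical point. They were proved on a finite lattice and carry over to infinite volume order by order, whenever the diagrams converge. Unlike converged multiloop flows, the truncations may depend on the regulator, though not before order $n+1$. We have not solved the equations numerically. Doing so for $n=3$ and $n=4$ with the couplings (15) would show how much of the gain survives at the chiral transition.
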